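\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ind}{\operatorname{ind}}

\title[Scalar equations without normal hyperbolicity]{Scalar reaction--diffusion equations without normally hyperbolic inertial manifolds in dimensions three and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Allen--Cahn equation with small diffusion and Neumann boundary conditions has no normally hyperbolic inertial manifold in certain convex domains of $\mathbb{R}^{3}$. These are the wedges of a ball whose opening angle is a badly approximable multiple of $\pi$. Earlier scalar examples required four space dimensions and a nonlinearity depending on the point. The proof uses squeezing in a quadratic cone to identify the tangent spaces of a hypothetical manifold along a heteroclinic trajectory. This produces infinitely many conserved integers, which cannot all agree at the two ends.

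We also give a scalar example on the two-dimensional sphere with a smooth metric arbitrarily close to the round one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and the problem}
An inertial manifold of a dissipative parabolic equation is a finite-dimensional invariant manifold which contains the global attractor and tracks every trajectory at an exponential rate. The notion is due to C.~Foias, G.R.~Sell and R.~Temam \cite{FST}. The usual constructions yield manifolds that are also normally hyperbolic, and this property accounts for their persistence under perturbations.

The basic test case is the scalar equation
\begin{equation}\label{EQ: General}
\partial_{t}u=\nu\Delta u+f(x,u)
\end{equation}
in a bounded domain of $\mathbb{R}^{d}$. For $d=1$ the gaps between the eigenvalues of $-\Delta$ grow, and the Spectral Gap Condition applies. Its sharp form was found by M.~Miklav\v{c}i\v{c} \cite{Mik} and A.V.~Romanov \cite{Rom94}. For $d=2$ and $d=3$ the Weyl law no longer supplies large gaps. Nevertheless, J.~Mallet-Paret and G.R.~Sell \cite{MPS} constructed inertial manifolds for \eqref{EQ: General} in every rectangle and in the three-dimensional cube by their Spatial Averaging Principle. H.~Kwean \cite{Kw} treated some further polyhedra, and A.~Kostianko and S.~Zelik \cite{KZ15} recast the method as a differential inequality for a quadratic form.

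In the opposite direction, J.~Mallet-Paret, G.R.~Sell and Z.~Shao \cite{MPSS} found an equation \eqref{EQ: General} in the four-dimensional cube with no normally hyperbolic inertial manifold. Their nonlinearity depends on $x$ and is not given in closed form. These works leave the following question.

\medskip
\emph{Does every dissipative scalar equation \eqref{EQ: General} in a bounded Lipschitz domain of dimension $d\leq3$ have a normally hyperbolic inertial manifold?}
\medskip

The closest work known to us is that of A.V.~Romanov \cite{Rom00,Rom16}. In \cite{Rom16} he asks for three-dimensional examples with an $x$-independent nonlinearity of degree at most three, and gives one for a \emph{system} of two equations in the cube. For scalar equations he excludes only \emph{absolute} normal hyperbolicity, where the same exponents are required at all points. That example lives in the cube, where the inertial manifold of \cite{MPS} exists. He also conjectures that, for $d\leq 3$, a positive answer for all $f$ and $\nu$ in a given domain is equivalent to the Spatial Averaging Principle \cite[Conjecture 5.1]{Rom16}. We know of no earlier domain with $d\leq3$ in which the answer was shown to be negative.

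We answer the question in the negative. The equation is
\[
\partial_{t}u=\nu\Delta u+u-u^{3}
\]
with Neumann boundary conditions and any sufficiently small $\nu>0$. The domain is the part of the unit ball in $\mathbb{R}^{3}$ between two half-planes bounded by a diameter and meeting at the angle $\pi/\omega$. Here $\omega>1$ is any badly approximable number, for instance $\sqrt{2}$ (Theorem \ref{TH: Wedge}). If curvature and dependence on $x$ are allowed, the dimension can be lowered to two (Theorem \ref{TH: Surface}). As in \cite{MPSS,Rom16}, our results concern normally hyperbolic manifolds. They do not exclude inertial manifolds without this property.

\subsection{Obstructions at stationary points and along trajectories}
At each stationary point, a normally hyperbolic inertial manifold of dimension $N$ forces a gap after the $N$th eigenvalue of the linearization. The examples in \cite{MPSS,Rom00,Rom16} use multiple eigenvalues to arrange that no $N$ serves all stationary points at once. In the three-dimensional cube this cannot be done for a scalar equation, because of spatial averaging. Other known obstructions, such as those of A.~Eden, S.~Zelik and V.~Kalantarov \cite{EZK} or A.~Kostianko and S.~Zelik \cite{KZ18}, exclude more general manifolds, but they concern abstract nonlinearities or systems with advection.

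We use no multiplicities. Our obstruction lies along one trajectory joining two stationary points, and it comes from the theory of quadratic cones developed by M.~Anikushin \cite{An} after R.A.~Smith \cite{Sm}. In that theory an indefinite quadratic form satisfies a squeezing inequality with an exponential weight. As a consequence, a complete trajectory stays in the negative cone exactly when it is \emph{amenable}, that is, square integrable in the past with this weight. Inertial manifolds and their tangent spaces are then built from amenable trajectories.

We apply this equivalence in reverse. If a normally hyperbolic inertial manifold exists, then along a heteroclinic trajectory its tangent spaces must consist of the amenable solutions of the linearized equation. Amenability is preserved by every separation of variables which that equation admits. So the dimension $N$ splits into partial indices, and each of them is conserved. This is a form of the familiar fact that a dominated splitting inherits the symmetries of a cocycle. The cone argument has the advantage of requiring hyperbolicity only at the two ends.

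\subsection{Features of the construction}
In a wedge, the linearization along a radial trajectory separates over the eigenfunctions of a spherical lune. If $\omega$ is badly approximable, the spectrum of the lune has bounded gaps. Hence near every spectral level of the wedge there are modes running along the spherical wall, and also modes passing close to the centre.

For small $\nu$ the Allen--Cahn equation has a radial stationary point which is of order one in a small core and decays outside. Passing from it to a constant state moves the second family of modes much more than the first. Therefore modes with different angular parts cross at every level, in contradiction with the conservation law. We make this precise by elementary one-dimensional estimates which are uniform in the level. Uniformity matters, since all dimensions $N$ must be excluded, and not only the very large ones.

The plan of the paper is the following.

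Section \ref{SEC: Prelim} fixes the equation (Subsection \ref{SUB: Equation}), the hypotheses on the tangent bundle (Subsection \ref{SUB: NH}) and the two geometries (Subsection \ref{SUB: Geometry}). It ends with a Diophantine lemma (Subsection \ref{SUB: Dioph}).

Section \ref{SEC: Conservation} proves the conservation of partial indices.

Sections \ref{SEC: Wedge} and \ref{SEC: Surface} apply it to wedges and to surfaces of revolution.

\section{Preliminaries: setting, hypotheses and auxiliary lemmas}\label{SEC: Prelim}

\subsection{The equation and its linearization}\label{SUB: Equation}
We consider
\begin{equation}\label{EQ: Main}
\partial_{t}u=\Delta u+h(x)(u-u^{3}),
\end{equation}
where $h$ is smooth and positive. The equation is posed either in a bounded Lipschitz domain with Neumann boundary conditions or on a closed surface. Let $\mathbb{H}$ be the corresponding real space $L^{2}$, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$.

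Equation \eqref{EQ: Main} generates a semiflow $\varphi^{t}$ with a compact global attractor $\mathcal{A}$. The attractor is the union of all bounded complete trajectories, and its elements take values in $[-1,1]$ (see \cite{Te}).

For $u\in\mathcal{A}$ put
\[
A_{u}:=-\Delta+h(3u^{2}-1),
\]
and let $\lambda_{1}(u)\leq\lambda_{2}(u)\leq\ldots$ be the eigenvalues of this self-adjoint operator. The linearization along a trajectory $u(\cdot)$ in $\mathcal{A}$ is
\begin{equation}\label{EQ: Lin}
\partial_{t}\xi=-A_{u(t)}\xi .
\end{equation}
We write $L(t;u(0))$ for its solution operator from time $0$ to time $t\geq 0$.

\subsection{Normally hyperbolic bundles}\label{SUB: NH}
Let $\mathfrak{M}\supset\mathcal{A}$ be a positively invariant $C^{1}$-manifold of finite dimension $N$. Following \cite{MPSS} and \cite[Definition 3.1]{Rom16}, we call $\mathfrak{M}$ \emph{normally hyperbolic} if its tangent bundle has an invariant complement with the following property. For each $u$ there are $C>0$ and $0<\gamma_{1}<\gamma_{2}$, which may depend on $u$, such that for all $t\geq0$
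\begin{align*}
\|L(t;u)\xi\|&\geq C^{-1}e^{-\gamma_{1}t}\|\xi\| &&\text{for tangent } \xi,\\
\|L(t;u)\xi\|&\leq Ce^{-\gamma_{2}t}\|\xi\| &&\text{for normal } \xi.
\end{align*}
The norm is that of the chosen phase space, such as $L^{2}$, $H^{1}$ or the continuous functions. We use only two properties of the tangent spaces $T(u)$, and they do not depend on this choice.

\begin{description}
\item[\textbf{(NH1)}] The spaces $T(u)\subset\mathbb{H}$, $u\in\mathcal{A}$, have dimension $N$. The orthogonal projector onto $T(u)$ is norm continuous in $u$, and $L(t;u)T(u)=T(\varphi^{t}(u))$ for $t\geq0$.
\item[\textbf{(NH2)}] At every stationary point $e$ we have $\lambda_{N+1}(e)>\max\{\lambda_{N}(e),0\}$, and $T(e)$ is spanned by the first $N$ eigenfunctions of $A_{e}$.
\end{description}

Property \textbf{(NH1)} follows from smoothness, invariance and the first inequality above. To see \textbf{(NH2)}, note that the splitting at $e$ commutes with $L(t;e)=e^{-tA_{e}}$. So $T(e)$ is spanned by eigenfunctions with eigenvalues at most $\gamma_{1}$, and it contains all eigenfunctions with eigenvalues below $\gamma_{2}$ (compare \cite[Lemma 3.2]{Rom16}).

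A family $T$ satisfying \textbf{(NH1)} and \textbf{(NH2)} will be called a \emph{normally hyperbolic bundle}. Since $\lambda_{1}(0)<0$, its rank $N$ is positive.

\subsection{Separation of variables and monotone connections}\label{SUB: Geometry}
Let $\beta\in(-\pi/2,\pi/2)$ and $\theta$ be the latitude and the longitude on the unit sphere. For $\omega>1$ define the \emph{lune} and the \emph{wedge}
\[
\Gamma_{\omega}:=\{(\beta,\theta) : 0<\theta<\pi/\omega\},\qquad
\Omega_{\omega}:=\{r\zeta : 0<r<1,\ \zeta\in\Gamma_{\omega}\}\subset\mathbb{R}^{3}.
\]
The wedge is the intersection of a ball with two half-spaces, so it is convex. We work in two geometries.

\begin{description}
\item[\textbf{(W)}] The domain is $\Omega_{\omega}$. A function is \emph{symmetric} if it depends only on $r$.
\item[\textbf{(S)}] The surface is the sphere with a smooth metric $d\beta^{2}+a(\beta)^{2}d\theta^{2}$. A function is \emph{symmetric} if it depends only on $\beta$.
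\end{description}

In both cases $h$ is assumed to be symmetric, so symmetric functions are preserved by \eqref{EQ: Main}. In case \textbf{(W)}, symmetric solutions are the restrictions of radial solutions of the Neumann problem in the unit ball. Thus the classical regularity theory and the strong maximum principle apply to them.

We shall use operators $\Pi$ of the following kind.
\begin{description}
\item[\textbf{(SEP)}] $\Pi$ is an orthogonal projector in $\mathbb{H}$ which commutes with $\Delta$ and with multiplication by every bounded symmetric function.
\end{description}
In case \textbf{(W)} this holds for the projector onto the functions $R(r)Y(\zeta)$, where $Y$ is a fixed Neumann eigenfunction of $\Gamma_{\omega}$. In case \textbf{(S)} it holds for the projector onto the functions $R(\beta)\cos m\theta$.

A symmetric stationary point $e$ is called \emph{unstable} if $\lambda_{1}(e)<0$. The next lemma is a special case of results of H.~Matano \cite{Ma84} and of E.N.~Dancer and P.~Hess \cite{DH}. We include its proof.

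\begin{lemma}\label{LEM: Connection}
Let $e$ be a symmetric stationary point with $\max e<1$. Suppose that every symmetric stationary point $\psi\not\equiv1$ with $e\leq\psi\leq1$ is unstable. Then there is a symmetric complete trajectory $\gamma(\cdot)$ in $\mathcal{A}$ which converges uniformly to $e$ as $t\to-\infty$ and to $1$ as $t\to+\infty$.
\end{lemma}
\begin{proof}
For an unstable $\psi$ let $z_{\psi}$ be the principal eigenfunction of $A_{\psi}$. It is symmetric and strictly positive. At $\psi+\varepsilon z_{\psi}$ the right-hand side of \eqref{EQ: Main} equals $-\varepsilon\lambda_{1}(\psi)z_{\psi}+O(\varepsilon^{2})$. So this function is a strict subsolution for small $\varepsilon>0$ and a strict supersolution for small $\varepsilon<0$.

Hence, for small $\varepsilon>0$, the solution $u^{\varepsilon}$ starting at $e+\varepsilon z_{e}$ increases to a symmetric stationary point $\psi$ with $e+\varepsilon z_{e}<\psi\leq1$. If $\psi\not\equiv1$, a supersolution $\psi-\varepsilon' z_{\psi}$ lies above $u^{\varepsilon}(0)$ and prevents this convergence. So $u^{\varepsilon}(t)\to1$. By the strong maximum principle and comparison, every symmetric solution starting between $e$ and $1$, other than $e$ itself, tends to $1$.

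Choose $t_{\varepsilon}$ with $\|u^{\varepsilon}(t_{\varepsilon})-e\|_{\infty}=\frac12\|1-e\|_{\infty}$. Then $t_{\varepsilon}\to+\infty$ as $\varepsilon\to0$. By parabolic compactness, a subsequence of $u^{\varepsilon}(t_{\varepsilon}+\cdot)$ converges to a nondecreasing symmetric complete trajectory $\gamma$ between $e$ and $1$, with $\gamma(0)\notin\{e,1\}$. It tends to $1$ in the future. Its limit in the past is a stationary point between $e$ and $\gamma(0)$, which by the previous paragraph must be $e$.
\end{proof}

\subsection{Spherical lunes with bounded spectral gaps}\label{SUB: Dioph}
For $\alpha\geq0$ consider the quadratic form
\begin{equation}\label{EQ: Model}
\int_{-\pi/2}^{\pi/2}\Big(R'^{2}+\frac{\alpha^{2}}{\cos^{2}\beta}R^{2}\Big)\cos\beta\,d\beta
\quad\text{in } L^{2}(\cos\beta\,d\beta).
\end{equation}
Its eigenvalues are $(\alpha+n)(\alpha+n+1)$, $n=0,1,\ldots$. The eigenfunctions are $(\cos\beta)^{\alpha}C^{(\alpha+1/2)}_{n}(\sin\beta)$, where $C_{n}^{(\cdot)}$ are the Gegenbauer polynomials \cite[\S 4.7]{Sz}. Multiplying by $\cos m\omega\theta$ and taking $\alpha=m\omega$, we obtain the classical Neumann spectrum of $\Gamma_{\omega}$ (see \cite{Gr}):
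\[
\Sigma_{\omega}=\{\sigma_{m,n} : m,n=0,1,\ldots\},\qquad \sigma_{m,n}:=(m\omega+n)(m\omega+n+1).
\]
We assume that $\omega$ is \emph{badly approximable}:
\begin{description}
\item[\textbf{(DC)}] There is $c_{\omega}>0$ such that $|q\omega-p|\geq c_{\omega}/q$ for all integers $p$ and $q\geq1$.
\end{description}
All quadratic irrationals satisfy \textbf{(DC)}, so such numbers are dense.

\begin{lemma}\label{LEM: Gaps}
Let \textbf{(DC)} hold and let $0<p_{1}<p_{2}$. Then there is $G>0$ such that every interval $[x,x+G)$ with $x\geq0$ contains some $\sigma_{m,n}$ with $m\geq 1$ and $p_{1}\leq n/(m\omega)\leq p_{2}$.
\end{lemma}
\begin{proof}
Let $Q\geq1$ be an integer. By Dirichlet's theorem there are coprime $p,q$ with $1\leq q\leq Q$ and $|q\omega-p|\leq1/Q$. By \textbf{(DC)} we have $q\geq c_{\omega}Q$. For $0\leq l<q$ the number $l\omega$ is within $1/Q$ of $lp/q$, and the latter numbers run through all multiples of $1/q$ modulo $1$. Hence any $Q$ consecutive multiples of $\omega$ come within $K/Q$ of every point of $\mathbb{R}/\mathbb{Z}$, where $K=1+c_{\omega}^{-1}$.

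Now let $y$ be large. The integers $m$ for which $y/(m\omega)-1$ lies in the middle third of $[p_{1},p_{2}]$ form a block of length $Q\geq cy$, where $c>0$ does not depend on $y$. Choose $m$ in this block and an integer $n$ with $|m\omega+n-y|\leq K/Q$. Then $n/(m\omega)\in[p_{1},p_{2}]$ and $\sigma_{m,n}=y(y+1)+O(1)$. So every large number lies within a bounded distance of an admissible $\sigma_{m,n}$, and the lemma follows.
\end{proof}

\section{Conservation of partial indices}\label{SEC: Conservation}

Throughout this section $T$ is a normally hyperbolic bundle of rank $N$. We fix a complete trajectory $\gamma(\cdot)$ in $\mathcal{A}$ which converges uniformly to stationary points $e_{\pm}$ as $t\to\pm\infty$.

\subsection{Squeezing and amenable solutions}
Using \textbf{(NH2)}, put
\[
\lambda_{*}:=\tfrac12\big(\lambda_{N}(e_{-})+\lambda_{N+1}(e_{-})\big),\qquad
d_{*}:=\tfrac14\big(\lambda_{N+1}(e_{-})-\lambda_{N}(e_{-})\big)>0.
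\]
Consider the solutions $\xi\colon\mathbb{R}\to\mathbb{H}$ of \eqref{EQ: Lin} along $\gamma$. As in \cite{Sm,An}, we call such a solution \emph{amenable} if
\[
\int_{-\infty}^{0}e^{2\lambda_{*}s}|\xi(s)|^{2}ds<\infty.
\]
The argument below is the linear case of the one in \cite[Subsections 3.1 and 4.1]{An}.

\begin{lemma}\label{LEM: Amenable}
A solution $\xi$ is amenable if and only if $\xi(t)\in T(\gamma(t))$ for all $t\in\mathbb{R}$.
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projector onto $T(e_{-})$. Put $J:=I-2P$ and $\mathcal{V}(\xi):=(J\xi,\xi)$. We have $J(A_{e_{-}}-\lambda_{*})=|A_{e_{-}}-\lambda_{*}|\geq2d_{*}$.

Choose $t_{0}$ such that $\|A_{\gamma(t)}-A_{e_{-}}\|\leq d_{*}$ for $t\leq t_{0}$. For such $t$ every solution satisfies
\[
\frac{d}{dt}\mathcal{V}(\xi)+2\lambda_{*}\mathcal{V}(\xi)\leq-2d_{*}|\xi|^{2}.
\]
This gives the squeezing inequality
\begin{equation}\label{EQ: Squeezing}
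e^{2\lambda_{*}t}\mathcal{V}(\xi(t))-e^{2\lambda_{*}l}\mathcal{V}(\xi(l))\leq-2d_{*}\int_{l}^{t}e^{2\lambda_{*}s}|\xi(s)|^{2}ds,\qquad l\leq t\leq t_{0}.
\end{equation}

Suppose that $\xi$ is amenable. Then $e^{2\lambda_{*}l}|\xi(l)|^{2}\to0$ along a sequence $l\to-\infty$, and \eqref{EQ: Squeezing} yields
\[
e^{2\lambda_{*}t_{0}}\mathcal{V}(\xi(t_{0}))\leq-2d_{*}\int_{-\infty}^{t_{0}}e^{2\lambda_{*}s}|\xi(s)|^{2}ds.
\]
If $P\xi(t_{0})=0$, the left-hand side is nonnegative, so $\xi\equiv0$. Thus the amenable solutions form a linear space of dimension at most $N$.

By \textbf{(NH1)}, the solutions with $\xi(t)\in T(\gamma(t))$ for all $t$ form a space of dimension exactly $N$. Since $T(\gamma(l))\to T(e_{-})$, each of them satisfies $\mathcal{V}(\xi(l))\leq0$ for all sufficiently negative $l$. For such $l$, inequality \eqref{EQ: Squeezing} bounds the integral over $[l,t_{0}]$ independently of $l$. So these solutions are amenable, and the two spaces coincide.
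\end{proof}

\subsection{The conservation law}
Let $\Pi$ satisfy \textbf{(SEP)} and let $e$ be a symmetric stationary point. Then $\Pi$ commutes with $A_{e}$. By \textbf{(NH2)}, the \emph{partial index} $\dim\Pi T(e)$ equals the number of eigenvalues of $A_{e}$ on $\operatorname{Ran}\Pi$ that lie strictly below $\lambda_{N+1}(e)$.

\begin{theorem}\label{TH: Conservation}
If $\gamma$ is symmetric and $\Pi$ satisfies \textbf{(SEP)}, then
\[
\dim\Pi T(e_{-})=\dim\Pi T(e_{+}).
\]
\end{theorem}
\begin{proof}
By \textbf{(SEP)}, $\Pi$ maps solutions along $\gamma$ to solutions. It preserves amenability because $|\Pi\xi|\leq|\xi|$. Hence $\Pi T(\gamma(t))\subset T(\gamma(t))$ by Lemma \ref{LEM: Amenable}.

Since $\Pi$ is self-adjoint, it commutes with the orthogonal projector $P(t)$ onto $T(\gamma(t))$. So $\Pi P(t)$ is an orthogonal projector of finite rank. By \textbf{(NH1)} it is norm continuous on $[-\infty,+\infty]$, and therefore its rank is constant.
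\end{proof}

\section{Application to the Allen--Cahn equation in a wedge}\label{SEC: Wedge}

In this section we are in case \textbf{(W)} with $h\equiv k^{2}$. After rescaling time, this is the Allen--Cahn equation with $\nu=k^{-2}$.

\subsection{Radial stationary points with a core}

\begin{lemma}\label{LEM: Core}
For every $X>0$ there are $M$ and $k_{1}>X$ with the following property. For each $k\geq k_{1}$ there is a nonconstant radial stationary point $\phi$ with $\max|\phi|<1$ such that
\[
\phi(r)\geq\tfrac12\ \text{ for } r\leq X/k,\qquad kr|\phi(r)|\leq M\ \text{ for } r\leq1.
\]
\end{lemma}
\begin{proof}
For $a\in(0,1]$ let $\Phi=\Phi_{a}$ be the regular solution of
\[
\Phi''+\frac{2}{x}\Phi'+\Phi-\Phi^{3}=0,\qquad\Phi(0)=a,\quad\Phi'(0)=0.
\]
It depends continuously on $a$ in $C^{1}$ on bounded intervals, and $\Phi_{1}\equiv1$. The quantity $\frac12\Phi'^{2}+\frac12\Phi^{2}-\frac14\Phi^{4}$ does not increase, so $|\Phi_{a}|\leq a$ on $[0,\infty)$.

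The function $w=x\Phi$ solves $w''+(1-\Phi^{2})w=0$. Put
\[
E:=\tfrac12w'^{2}+\tfrac12w^{2}-\frac{w^{4}}{4x^{2}}\geq\tfrac14w^{2}.
\]
Then $E'=w^{4}/(2x^{3})\leq2\Phi^{2}E/x$. Let $a\leq a_{*}<1$. For $x\geq1$ we first obtain $E(x)\leq E(1)x^{2a_{*}^{2}}$, and hence $\Phi^{2}\leq4E(1)x^{2a_{*}^{2}-2}$. So $\Phi^{2}/x$ is integrable at infinity, and the same differential inequality now shows that $E$ is bounded. Thus
\begin{equation}\label{EQ: Decay}
\sup_{0<a\leq a_{*}}\ \sup_{x\geq0}|x\Phi_{a}(x)|<\infty\qquad\text{for every } a_{*}<1.
\end{equation}

Define the Pr\"ufer angle $\vartheta_{a}$ by $\tan\vartheta_{a}=w/w'$ and $\vartheta_{a}(0)=0$. It satisfies $\vartheta_{a}'=1-\Phi_{a}^{2}\sin^{2}\vartheta_{a}$. So the lag $D_{a}(x):=x-\vartheta_{a}(x)$ is nondecreasing in $x$.

Choose $a_{1}<1$ such that $\Phi_{a}\geq\frac12$ on $[0,X]$ for all $a\in[a_{1},1]$. By \eqref{EQ: Decay},
\[
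D_{a_{1}}(x)\leq D:=\int_{0}^{\infty}\Phi_{a_{1}}^{2}\,dx<\infty.
\]
Next choose $a_{2}\in(a_{1},1)$ such that $\Phi_{a_{2}}>0$ on $[0,D+2\pi]$. Then $\vartheta_{a_{2}}(D+2\pi)<\pi$, and so $D_{a_{2}}(k)>D+\pi$ for $k\geq D+2\pi$.

For such $k$ we have $\vartheta_{a_{1}}(k)-\vartheta_{a_{2}}(k)>\pi$. Hence $\tan\vartheta_{a}(k)=k$ for some $a\in[a_{1},a_{2}]$. Since $xw'-w=x^{2}\Phi'$, this means $\Phi_{a}'(k)=0$. So $\phi(r):=\Phi_{a}(kr)$ is a stationary point. It is nonconstant because $0<a<1$, and \eqref{EQ: Decay} with $a_{*}=a_{2}$ provides $M$.
\end{proof}

The instability argument in the next proof is the radial case of that of R.G.~Casten and C.J.~Holland \cite{CH} and H.~Matano \cite{Ma79}.

\begin{lemma}\label{LEM: CoreConnection}
There is a radial complete trajectory from $\phi$ to $1$.
\end{lemma}
\begin{proof}
We verify the hypothesis of Lemma \ref{LEM: Connection}. A constant stationary point above $\phi$ is positive, so it equals $1$. Let $\psi$ be a nonconstant radial stationary point. Then $z=\psi'$ vanishes at $r=0$ and $r=1$, and
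\[
-r^{-2}(r^{2}z')'+k^{2}(3\psi^{2}-1)z=-2r^{-2}z .
\]
Multiplying by $r^{2}z$ and integrating, we see that the quadratic form of $A_{\psi}$ is negative at $z$. So $\psi$ is unstable.
\end{proof}

\subsection{Comparison of radial indices}
Let $\mathbb{D}$ be the space of functions $R$ on $(0,1]$ with $\int_{0}^{1}(R'^{2}+R^{2})r^{2}dr<\infty$. By Hardy's inequality, $\int_{0}^{1}R^{2}dr$ is controlled by this integral. For $\sigma\geq0$ and a bounded function $U$ define
\[
\mathfrak{q}_{\sigma,U}(R):=\int_{0}^{1}\big(r^{2}R'^{2}+\sigma R^{2}-Ur^{2}R^{2}\big)dr,\qquad R\in\mathbb{D}.
\]
This is a closed form in $L^{2}(r^{2}dr)$ with discrete spectrum. Its eigenvalues $\Lambda_{1}(\sigma,U)<\Lambda_{2}(\sigma,U)<\ldots$ are simple, because the eigenfunctions solve a second order equation with $R'(1)=0$. They are continuous and strictly increasing in $\sigma$, and nonincreasing in $U$.

Let $\ind(\sigma,U)$ be the number of negative eigenvalues. Equivalently, it is the largest dimension of a subspace on which $\mathfrak{q}_{\sigma,U}$ is negative definite. If $V$ is radial and $Y$ is a Neumann eigenfunction of $\Gamma_{\omega}$ with eigenvalue $\sigma$, then $\ind(\sigma,\mu-V)$ counts the eigenvalues of $-\Delta+V$ below $\mu$ on the functions $R(r)Y$.

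For the rest of this subsection we fix numbers $G,c,X,k,\mu$ and a bounded function $V$ such that
\begin{equation}\label{EQ: Parameters}
\begin{gathered}
G,c>0,\qquad X\geq\max\{100,80\sqrt{G}\},\qquad k>X,\qquad k\geq9(G+c),\\
\mu\geq k^{2},\qquad
\tfrac14k^{2}\mathbf{1}_{(0,\rho)}\leq V\leq c\,r^{-2},\quad\text{where } \rho:=X/k.
\end{gathered}
\end{equation}
We also put $\delta:=3(G+c)$. Note that
\begin{equation}\label{EQ: Consequences}
\rho<1,\qquad \mu\rho^{2}\geq X^{2}\geq10^{4},\qquad G\leq\frac{\mu\rho^{2}}{6400},\qquad \delta\leq\frac k3\leq\frac{\mu}{4}.
\end{equation}

The first lemma concerns the lowest radial mode, which runs along the wall. It shows that the potential barely moves this mode.

\begin{lemma}\label{LEM: Wall}
If $\mu'>\mu+\delta$, then there is $x\geq0$ such that $\ind(\sigma,\mu)=0$ and $\ind(\sigma,\mu'-V)\geq1$ for all $\sigma\in[x,x+G)$.
\end{lemma}
\begin{proof}
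Put
\[
s(U):=\sup_{R\in\mathbb{D}\setminus\{0\}}\frac{\int_{0}^{1}(UR^{2}-R'^{2})r^{2}dr}{\int_{0}^{1}R^{2}dr}.
\]
Then $\ind(\sigma,U)\geq1$ if and only if $\sigma<s(U)$. On constants $U$ the function $s$ is convex, and $s(0)=0$. Taking $R\equiv1$ gives $s(\mu)\geq\mu/3$. Therefore
\[
s(\mu')\geq\frac{\mu'}{\mu}s(\mu)\geq s(\mu)+\frac{\mu'-\mu}{3}>s(\mu)+G+c.
\]
Since $r^{2}V\leq c$, we get $s(\mu'-V)\geq s(\mu')-c>s(\mu)+G$. It remains to take $x=s(\mu)$.
\end{proof}

The next two lemmas concern a mode which enters the core.

\begin{lemma}\label{LEM: DeepExists}
There are $i\geq1$ and $s\in[\mu\rho^{2}/100,\ \mu\rho^{2}/16]$ with $\Lambda_{i}(s,\mu)=0$.
\end{lemma}
\begin{proof}
Put $\sigma_{-}=\mu\rho^{2}/100$, $\sigma_{+}=\mu\rho^{2}/16$ and $j=\ind(\sigma_{+},\mu)$. Take a $j$-dimensional space on which $\mathfrak{q}_{\sigma_{+},\mu}$ is negative definite, and pass to the subspace where $R(\rho/4)=0$. The integrand of this form is nonnegative on $(0,\rho/4]$. So the form stays negative if we replace each such $R$ by zero on that interval. We obtain a space of dimension at least $j-1$, supported in $[\rho/4,1]$, on which $\mathfrak{q}_{\sigma_{-},\mu}\leq\mathfrak{q}_{\sigma_{+},\mu}$ is negative definite.

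Next let $R=w/r$, where $w$ lies in the span of the first two Dirichlet sines of $[\rho/8,\rho/4]$, extended by zero. By \eqref{EQ: Consequences},
\[
\mathfrak{q}_{\sigma_{-},\mu}(R)=\int\Big(w'^{2}+\Big(\frac{\sigma_{-}}{r^{2}}-\mu\Big)w^{2}\Big)dr\leq\Big(\frac{256\pi^{2}}{\rho^{2}}-0.36\mu\Big)\int w^{2}dr<0
\]
for $w\neq0$. The supports of the two spaces do not overlap, so $\ind(\sigma_{-},\mu)\geq j+1$. For $i=j+1$ we thus have $\Lambda_{i}(\sigma_{-},\mu)<0\leq\Lambda_{i}(\sigma_{+},\mu)$, and the lemma follows by continuity.
\end{proof}

\begin{lemma}\label{LEM: Deep}
For these $i$ and $s$ we have $s>G$ and $\Lambda_{i}(s-G,\mu+\delta-V)>0$.
\end{lemma}
\begin{proof}
For $t\in[0,1]$ put
\[
\sigma_{t}:=s-tG,\qquad U_{t}:=\mu+t\big(\delta-\tfrac14k^{2}\mathbf{1}_{(0,\rho)}\big),\qquad\Lambda(t):=\Lambda_{i}(\sigma_{t},U_{t}).
\]
By \eqref{EQ: Parameters} and \eqref{EQ: Consequences},
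\begin{equation}\label{EQ: Ranges}
\frac{\mu\rho^{2}}{200}\leq\sigma_{t}\leq\frac{\mu\rho^{2}}{16},\qquad\frac{3\mu}{4}\leq U_{t}\leq\frac{5\mu}{4}.
\end{equation}
Since $\mu+\delta-V\leq U_{1}$, it suffices to prove that $\Lambda(1)>0$. As a simple eigenvalue of an affine family of closed forms with a common domain, $\Lambda$ is differentiable \cite[Chapter VII, \S4]{Ka}. We have $\Lambda(0)=0$. So it is enough to show that $\Lambda'(t)>0$ whenever $\Lambda(t)=0$.

Fix such a $t$. Let $R$ be the eigenfunction, and put $w:=rR$ and $I:=\int_{0}^{\rho}w^{2}dr>0$. Then
\begin{equation}\label{EQ: HF}
\Lambda'(t)\int_{0}^{1}w^{2}dr=\frac{k^{2}}{4}I-\delta\int_{0}^{1}w^{2}dr-G\int_{0}^{1}\frac{w^{2}}{r^{2}}dr.
\end{equation}
Moreover, $w''+pw=0$, where $p:=U_{t}-\sigma_{t}r^{-2}$ is increasing in $r$. We estimate $w$ outside the core and near the centre.

\emph{Outside the core.} By \eqref{EQ: Ranges}, $\mu/2\leq p\leq5\mu/4$ on $[\rho/2,1]$. Consider Sonin's function $S:=w^{2}+w'^{2}/p$ (see \cite[\S7.31]{Sz}). It is nonincreasing on this interval, since $S'=-p'w'^{2}/p^{2}$ for $r\neq\rho$ and its jump at $\rho$ is nonpositive.

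Let $\eta$ be the piecewise linear function that vanishes outside $[\rho/2,\rho]$ and equals $1$ on $[5\rho/8,7\rho/8]$. Then $|\eta'|\leq8/\rho$. Multiplying the equation by $\eta^{2}w$ and integrating by parts gives
\[
\int\eta^{2}w'^{2}\leq2\int p\eta^{2}w^{2}+4\int\eta'^{2}w^{2}\leq\Big(\frac{5\mu}{2}+\frac{256}{\rho^{2}}\Big)I\leq3\mu I.
\]
Hence $\int\eta^{2}S\leq7I$. The monotonicity of $S$ now yields
\begin{equation}\label{EQ: Outside}
w(r)^{2}\leq28I/\rho\qquad\text{for } r\in[\rho,1].
\end{equation}

\emph{Near the centre.} Put $r_{0}:=\rho/16$. By \eqref{EQ: Ranges}, $p<0$ on $(0,r_{0}]$. Since $U_{t}$ is constant near zero and $R\in\mathbb{D}$, the function $R$ is there a multiple of a spherical Bessel function of positive order. So we may assume that $R>0$ and $R'>0$ near zero. The equation $(r^{2}R')'=-pr^{2}R$ then shows that $R$ is increasing on $(0,r_{0}]$. Chebyshev's integral inequality for the increasing functions $R^{2}$ and $r^{2}$ gives
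\[
\int_{0}^{r_{0}}R^{2}dr\leq3r_{0}^{-2}\int_{0}^{r_{0}}w^{2}dr.
\]
Since $r^{-2}\leq r_{0}^{-2}$ on $[r_{0},\rho]$, it follows that
\begin{equation}\label{EQ: Inside}
\int_{0}^{\rho}\frac{w^{2}}{r^{2}}dr\leq\frac{3I}{r_{0}^{2}}=\frac{768I}{\rho^{2}}.
\end{equation}

From \eqref{EQ: Outside} and \eqref{EQ: Inside} we obtain
\[
\int_{0}^{1}w^{2}dr\leq\frac{29I}{\rho},\qquad\int_{0}^{1}\frac{w^{2}}{r^{2}}dr\leq\frac{800I}{\rho^{2}}.
\]
So the right-hand side of \eqref{EQ: HF} is at least
\[
k^{2}I\Big(\frac14-\frac{29\delta}{kX}-\frac{800G}{X^{2}}\Big)\geq k^{2}I\Big(\frac14-\frac{29}{300}-\frac18\Big)>0.\qedhere
\]
\end{proof}

\begin{corollary}\label{COR: Mismatch}
Under \eqref{EQ: Parameters}, for every $\mu'\in\mathbb{R}$ there is $x\geq0$ such that
\[
\ind(\sigma,\mu)\neq\ind(\sigma,\mu'-V)\qquad\text{for all }\sigma\in[x,x+G).
\]
\end{corollary}
\begin{proof}
If $\mu'>\mu+\delta$, use Lemma \ref{LEM: Wall}. Otherwise take $x=s-G$. For $\sigma\in[s-G,s)$, Lemmas \ref{LEM: DeepExists} and \ref{LEM: Deep} and monotonicity give $\Lambda_{i}(\sigma,\mu)<0<\Lambda_{i}(\sigma,\mu'-V)$.
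\end{proof}

\subsection{Nonexistence in dimension three and higher}

\begin{theorem}\label{TH: Wedge}
Let $\omega>1$ be badly approximable. Then there is $\nu_{0}>0$ such that for every $\nu\in(0,\nu_{0})$ the equation
\[
\partial_{t}u=\nu\Delta u+u-u^{3}\quad\text{in }\Omega_{\omega}\subset\mathbb{R}^{3},\qquad\partial_{\mathbf{n}}u=0\quad\text{on }\partial\Omega_{\omega},
\]
has no normally hyperbolic bundle of any finite rank. In particular, it has no normally hyperbolic inertial manifold.
\end{theorem}
\begin{proof}
By Lemma \ref{LEM: Gaps} there is $G$ such that $\Sigma_{\omega}$ meets every interval $[x,x+G)$ with $x\geq0$. Put $X:=\max\{100,80\sqrt{G}\}$. Take $M$ and $k_{1}$ from Lemma \ref{LEM: Core}, and put $c:=3M^{2}$.

Let $k=\nu^{-1/2}\geq\max\{k_{1},9(G+c)\}$, and let $\phi$ be the stationary point from that lemma. The function $V:=3k^{2}\phi^{2}$ satisfies the bounds in \eqref{EQ: Parameters}. We have
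\[
A_{0}=-\Delta-k^{2},\qquad A_{1}=-\Delta+2k^{2},\qquad A_{\phi}=-\Delta+V-k^{2}.
\]

Suppose that a normally hyperbolic bundle $T$ of rank $N$ exists. Let $\mu$ and $\mu'$ be the $(N+1)$st eigenvalues of $-\Delta$ and $-\Delta+V$ respectively. Property \textbf{(NH2)} at the point $0$ gives $\mu>k^{2}$. So all of \eqref{EQ: Parameters} holds.

Take $\sigma\in\Sigma_{\omega}$ and a corresponding eigenfunction $Y$ of the lune. Let $\Pi$ be the projector onto the functions $R(r)Y$. By \textbf{(NH2)} at $1$ and at $\phi$,
\[
\dim\Pi T(1)=\ind(\sigma,\mu),\qquad\dim\Pi T(\phi)=\ind(\sigma,\mu'-V).
\]
By Lemma \ref{LEM: CoreConnection} and Theorem \ref{TH: Conservation}, these numbers are equal for every $\sigma\in\Sigma_{\omega}$. But the interval given by Corollary \ref{COR: Mismatch} contains a point of $\Sigma_{\omega}$. This contradiction proves the theorem.
\end{proof}

\begin{corollary}
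The same conclusion holds, with the same $\nu_{0}$, in the convex domain $\Omega_{\omega}\times(0,1)^{d-3}\subset\mathbb{R}^{d}$ for every $d\geq4$.
\end{corollary}
\begin{proof}
Repeat the proof with the same stationary points and trajectory, extended to be independent of the new variables. Use the projectors onto the functions $R(r)Y$ that are independent of these variables.
\end{proof}

\begin{remark}
The proof does not use exponential tracking, and it uses \textbf{(NH2)} only at the three points $0$, $1$ and $\phi$. The linearization over the attractor therefore has no continuous dominated splitting with a finite-dimensional dominating bundle and a uniformly contracted complement. The tangent bundle is not required to be a graph over a spectral subspace of $\Delta$.
\end{remark}

\section{Application to surfaces of revolution}\label{SEC: Surface}

\subsection{Eigenvalues localized near the equator}
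Let $\omega\in(1,3/2)$ satisfy \textbf{(DC)}. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ for $|\beta|\leq1$ and to $0$ near $\pm\pi/2$. Put
\[
g_{\omega}:=d\beta^{2}+a(\beta)^{2}d\theta^{2},\qquad a(\beta):=\big(1-(1-\omega^{-1})\chi(\beta)\big)\cos\beta.
\]
This is a smooth metric on the sphere, and it tends to the round metric in $C^{\infty}$ as $\omega\to1$. Fix also a smooth positive function $W(\beta)$ which is constant near the poles and equals $\cos^{-2}\beta$ for $|\beta|\leq1$.

For $c\in\mathbb{R}$ and $m\geq1$ let $\lambda_{m,0}(c)<\lambda_{m,1}(c)<\ldots$ be the eigenvalues of $-\Delta+cW$ on the functions $R(\beta)\cos m\theta$.

\begin{lemma}\label{LEM: Equator}
For fixed $c$, as $m\to\infty$ and uniformly in $0\leq n\leq m\omega/10$,
\[
\lambda_{m,n}(c)=\sigma_{m,n}+c\Big(1+\frac{n}{m\omega}\Big)+o(1).
\]
\end{lemma}
\begin{proof}
The numbers $\lambda_{m,n}(c)$ are the eigenvalues of the form $\int(R'^{2}+FR^{2})a\,d\beta$ in $L^{2}(a\,d\beta)$, where $F=m^{2}a^{-2}+cW$. We compare it with the model form, in which $a$ is replaced by $\omega^{-1}\cos\beta$ and $F$ by $\alpha^{2}\cos^{-2}\beta$, with $\alpha^{2}=m^{2}\omega^{2}+c$. The two forms and their weights coincide for $|\beta|\leq1$. By \eqref{EQ: Model} the model eigenvalues are
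\[
(\alpha+n)(\alpha+n+1)=\sigma_{m,n}+c\Big(1+\frac{n}{m\omega}\Big)+O(m^{-1}).
\]
In our range of $n$ they are at most $1.22(m\omega)^{2}$ for large $m$.

For $|\beta|\geq\frac12$ we have $a(\beta)\leq\omega^{-1}\cos\frac12$, because $\omega<3/2$. So, for both forms and large $m$, we have $F\geq1.29(m\omega)^{2}$ in this region and $F\geq0$ everywhere.

Let $R$ be a normalized eigenfunction of either form with eigenvalue $\lambda\leq1.25(m\omega)^{2}$. We use Agmon's weight method \cite{Ag} with
\[
\varrho(\beta):=\frac{m}{10}\min\big\{(|\beta|-\tfrac12)_{+},\tfrac14\big\}.
\]
Testing the equation with $e^{2\varrho}R$ gives
\[
\int\Big(\big((e^{\varrho}R)'\big)^{2}+(F-\lambda-\varrho'^{2})e^{2\varrho}R^{2}\Big)a\,d\beta=0.
\]
For $|\beta|\geq\frac12$ we have $F-\lambda-\varrho'^{2}\geq F/50$. For $|\beta|<\frac12$ we have $\varrho=0$ and $F-\lambda\geq-1.25(m\omega)^{2}$. Therefore
\[
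\int_{|\beta|\geq3/4}\big(R'^{2}+FR^{2}\big)a\,d\beta=O\big(m^{2}e^{-m/20}\big).
\]

Multiply the first $n+1$ eigenfunctions of one form by a fixed cut-off which equals $1$ for $|\beta|\leq\frac34$ and vanishes for $|\beta|\geq1$. Since $n=O(m)$, the Rayleigh quotient changes by $o(1)$ uniformly on their span. The new functions are test functions for the other form, with the same Rayleigh quotient.

Applying the min-max principle to the model eigenfunctions, we get $\lambda_{m,n}(c)\leq(\alpha+n)(\alpha+n+1)+o(1)$. In particular $\lambda_{m,n}(c)\leq1.25(m\omega)^{2}$ for large $m$. So the argument also applies in the opposite direction, and it gives the reverse inequality.
\end{proof}

\subsection{Nonexistence in dimension two}

\begin{theorem}\label{TH: Surface}
Let $\omega\in(1,3/2)$ be badly approximable. Then there is $\kappa>0$ such that, for all sufficiently large $b$, the equation
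\[
\partial_{t}u=\Delta_{g_{\omega}}u+(b+\kappa W)(u-u^{3})
\]
on the sphere has no normally hyperbolic bundle of any finite rank. In particular, it has no normally hyperbolic inertial manifold.
\end{theorem}
\begin{proof}
Let $G$ serve in Lemma \ref{LEM: Gaps} for both ranges $[0.01,0.02]$ and $[0.09,0.1]$ of the ratio $n/(m\omega)$. Put $\kappa:=10G+20$. Let $b>0$ be so large that the error in Lemma \ref{LEM: Equator} is less than $1$ in absolute value for $c=-\kappa$ and $c=2\kappa$ whenever $n\leq m\omega/10$ and $\sigma_{m,n}\geq b$.

A stationary point $\psi$ with $0\leq\psi\leq1$ satisfies $\int(b+\kappa W)\psi(1-\psi^{2})=0$, so it is $0$ or $1$. The point $0$ is unstable. By Lemma \ref{LEM: Connection} there is a symmetric trajectory from $0$ to $1$. At its ends,
\[
A_{0}=-\Delta-\kappa W-b,\qquad A_{1}=-\Delta+2\kappa W+2b.
\]

Suppose that a normally hyperbolic bundle of rank $N$ exists. Let $\mu$ and $\mu'$ be the $(N+1)$st eigenvalues of $-\Delta-\kappa W$ and $-\Delta+2\kappa W$ respectively. By \textbf{(NH2)} we have $\mu>b$. By Theorem \ref{TH: Conservation}, for all $m\geq1$ and $n\geq0$,
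\begin{equation}\label{EQ: Equivalence}
\lambda_{m,n}(-\kappa)<\mu\quad\Longleftrightarrow\quad\lambda_{m,n}(2\kappa)<\mu'.
\end{equation}

First choose $(m,n)$ with ratio in $[0.09,0.1]$ and
\[
\mu+1.09\kappa-1-G\leq\sigma_{m,n}\leq\mu+1.09\kappa-1.
\]
Then $\lambda_{m,n}(-\kappa)<\mu$, and \eqref{EQ: Equivalence} gives
\[
\mu'>\lambda_{m,n}(2\kappa)>\sigma_{m,n}+2.18\kappa-1\geq\mu+3.27\kappa-G-2.
\]
Next choose $(m,n)$ with ratio in $[0.01,0.02]$ and
\[
\mu+1.02\kappa+1\leq\sigma_{m,n}\leq\mu+1.02\kappa+1+G.
\]
Then $\lambda_{m,n}(-\kappa)>\mu$, and \eqref{EQ: Equivalence} gives
\[
\mu'\leq\lambda_{m,n}(2\kappa)<\sigma_{m,n}+2.04\kappa+1\leq\mu+3.06\kappa+G+2.
\]
Together these estimates give $0.21\kappa<2G+4$, which contradicts the choice of $\kappa$.
\end{proof}

\begin{remark}
On the round sphere the Spectral Gap Condition holds for every Lipschitz nonlinearity (see \cite{Ze}). Badly approximable numbers accumulate at $1$. So Theorem \ref{TH: Surface} shows that the existence of normally hyperbolic inertial manifolds for all scalar equations can be destroyed by an arbitrarily $C^{\infty}$-small change of the metric.
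\end{remark}

\begin{remark}
Both examples rely on separation of variables and on \textbf{(DC)}, which holds only for a set of $\omega$ of measure zero. We do not decide whether a scalar example exists in a flat planar domain, or in a three-dimensional domain with smooth boundary. Nor do we prove Conjecture 5.1 of \cite{Rom16}. Theorem \ref{TH: Wedge} shows that the existence property which that conjecture seeks to characterize does fail in some convex three-dimensional domains.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{An} M.~Anikushin, \emph{Inertial manifolds and foliations for asymptotically compact cocycles in Banach spaces}, arXiv:2012.03821.

\bibitem{CH} R.G.~Casten and C.J.~Holland, \emph{Instability results for reaction diffusion equations with Neumann boundary conditions}, J. Differential Equations \textbf{27} (1978), 266--273.

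\bibitem{DH} E.N.~Dancer and P.~Hess, \emph{Stability of fixed points for order-preserving discrete-time dynamical systems}, J. Reine Angew. Math. \textbf{419} (1991), 125--139.

\bibitem{EZK} A.~Eden, S.~Zelik and V.~Kalantarov, \emph{Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors}, Russian Math. Surveys \textbf{68} (2013), 199--226.

\bibitem{FST} C.~Foias, G.R.~Sell and R.~Temam, \emph{Inertial manifolds for nonlinear evolutionary equations}, J. Differential Equations \textbf{73} (1988), 309--353.

\bibitem{Gr} D.~Gromes, \emph{\"Uber die asymptotische Verteilung der Eigenwerte des Laplace-Operators f\"ur Gebiete auf der Kugeloberfl\"ache}, Math. Z. \textbf{94} (1966), 110--121.

\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KZ15} A.~Kostianko and S.~Zelik, \emph{Inertial manifolds for the 3D Cahn--Hilliard equations with periodic boundary conditions}, Commun. Pure Appl. Anal. \textbf{14} (2015), 2069--2094.

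\bibitem{KZ18} A.~Kostianko and S.~Zelik, \emph{Inertial manifolds for 1D reaction-diffusion-advection systems. Part II: periodic boundary conditions}, Commun. Pure Appl. Anal. \textbf{17} (2018), 285--317.

\bibitem{Kw} H.~Kwean, \emph{An extension of the principle of spatial averaging for inertial manifolds}, J. Austral. Math. Soc. Ser. A \textbf{66} (1999), 125--142.

\bibitem{MPS} J.~Mallet-Paret and G.R.~Sell, \emph{Inertial manifolds for reaction diffusion equations in higher space dimensions}, J. Amer. Math. Soc. \textbf{1} (1988), 805--866.

\bibitem{MPSS} J.~Mallet-Paret, G.R.~Sell and Z.~Shao, \emph{Obstructions to the existence of normally hyperbolic inertial manifolds}, Indiana Univ. Math. J. \textbf{42} (1993), 1027--1055.

\bibitem{Ma79} H.~Matano, \emph{Asymptotic behavior and stability of solutions of semilinear diffusion equations}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 401--454.

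\bibitem{Ma84} H.~Matano, \emph{Existence of nontrivial unstable sets for equilibriums of strongly order-preserving systems}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1984), 645--673.

\bibitem{Mik} M.~Miklav\v{c}i\v{c}, \emph{A sharp condition for existence of an inertial manifold}, J. Dynam. Differential Equations \textbf{3} (1991), 437--456.

\bibitem{Rom94} A.V.~Romanov, \emph{Sharp estimates of the dimension of inertial manifolds for nonlinear parabolic equations}, Russian Acad. Sci. Izv. Math. \textbf{43} (1994), 31--47.

\bibitem{Rom00} A.V.~Romanov, \emph{Three counterexamples in the theory of inertial manifolds}, Math. Notes \textbf{68} (2000), 378--385.

\bibitem{Rom16} A.V.~Romanov, \emph{On the hyperbolicity properties of inertial manifolds of reaction--diffusion equations}, Dyn. Partial Differ. Equ. \textbf{13} (2016), 263--272; arXiv:1602.08953.

\bibitem{Sm} R.A.~Smith, \emph{Massera's convergence theorem for periodic nonlinear differential equations}, J. Math. Anal. Appl. \textbf{120} (1986), 679--708.

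\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Te} R.~Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

\bibitem{Ze} S.~Zelik, \emph{Attractors. Then and now}, Russian Math. Surveys \textbf{78} (2023), 635--777; arXiv:2208.12101.

\end{thebibliography}

\end{document}
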